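\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\begin{document}

\title{$ADE$ bundles over singular surfaces\\ by reduction to $A_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Leung showed that a compact complex surface with $p_g=0$ and an $ADE$
singularity carries a Lie algebra bundle of the same type, obtained by
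deforming a sum of line bundles on the minimal resolution. We give a short
proof of their theorem that does not distinguish between Dynkin types. It
applies equally to their minuscule representation bundles.
\end{abstract}

\section{Introduction}

A root system in the Picard group of a surface gives a bundle of Lie algebras,
with one line bundle for each root. The classical example is the $E_n$ system
of a del Pezzo surface. When the del Pezzo surface has rational double points,
this bundle lives on the resolution, and Friedman-Morgan \cite{FM} deformed it
so that it descends to the singular surface. Derenthal-Hoffmann \cite{DH}
extended their construction to families over a discrete valuation ring.
Chen-Leung \cite{CL} replaced the del Pezzo hypothesis by $p_g=0$, and used the
result to study affine $ADE$ bundles \cite{CL2} and flag varieties \cite{CL3};
see \cite{CL4} for a survey.

The purpose of this paper is to simplify the proof of the theorem of
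Chen-Leung. Let
\[
\pi:Y\rightarrow X
\]
be the minimal resolution of a compact complex surface with one singular point
$p$, of $ADE$ type $\g$. The exceptional curves $C_1,\dots,C_n$ form a base of
the root system $\Phi=\{\alpha\in\bigoplus\mathbb{Z}C_i\mid\alpha^2=-2\}$ of
$\g$. The bundle to be deformed is
\[
\E_0^{\g}:=O_Y^{\oplus n}\oplus\bigoplus_{\alpha\in\Phi}O_Y(\alpha).
\]

\begin{theorem}
\label{main}
$($\cite[Theorem 1]{CL}; here Propositions \ref{bracket} and \ref{extend},
Theorem \ref{criterion} and Lemma \ref{onto}$)$

Suppose that $p_g(X)=0$.

$(i)$ Any $\db$-closed forms $\varphi_{C_i}\in\Omega^{0,1}(Y,O(C_i))$,
$1\leq i\leq n$, are the simple root components of some
$\varphi\in\Omega^{0,1}(Y,\bigoplus_{\alpha\in\Phi^+}O(\alpha))$ for which
$\db_\varphi:=\db_0+ad(\varphi)$ is a holomorphic structure on $\E_0^{\g}$. For
any such $\varphi$, call the resulting bundle $\E_\varphi^{\g}$.

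$(ii)$ The Lie bracket is holomorphic on $\E_\varphi^{\g}$.

$(iii)$ The restriction $\E_\varphi^{\g}|_{C_i}$ is trivial exactly when the
class $[\varphi_{C_i}|_{C_i}]$ in $H^1(C_i,O_{C_i}(C_i))\cong\CC$ is nonzero.

$(iv)$ For each $i$, some class in $H^1(Y,O(C_i))$ has nonzero restriction to
$C_i$.

$(v)$ The bundle $\E_\varphi^{\g}$ descends to $X$ exactly when all $n$ classes
$[\varphi_{C_i}|_{C_i}]$ are nonzero. Its bracket then descends too.
\end{theorem}

The same argument gives the companion result on representation bundles. If a
$(-1)$-curve $C_0\subset X$ has minuscule multiplicity at $p$, it determines a
minuscule representation $\rho:\g\rightarrow End(V)$ (see \S3). Let
$\LL_0:=\bigoplus O_Y(l)$, where $l$ runs over the $(-1)$-curves of $Y$ lying
over $C_0$.

\begin{theorem}
\label{second}
$($\cite[Theorem 3]{CL}; proved in \S5$)$

Suppose that $p_g(X)=0$, and take any $\varphi$ as in Theorem \ref{main}$(i)$.

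$(i)$ The operator $\db_0+\rho(\varphi)$ turns $\LL_0$ into a holomorphic
representation bundle $\LL_\varphi$ of $\E_\varphi^{\g}$.

$(ii)$ The restriction $\LL_\varphi|_{C_i}$ is trivial exactly when
$[\varphi_{C_i}|_{C_i}]\neq0$.

$(iii)$ Let $V$ be the standard representation of $A_n$, $D_n$, $E_6$ or $E_7$,
and let $r=0,2,3$ or $4$ accordingly. Then
$\E_\varphi^{\g}\cong aut_0(\LL_\varphi,f)$ for a holomorphic symmetric
$r$-linear form $f$ on $\LL_\varphi$ with values in a line bundle $O_Y(D)$.
\end{theorem}

The difficulty lies in Theorem \ref{main}$(iii)$. In \cite{CL} it is proved type
by type, through the minuscule representation bundles. That proof uses explicit
frames for $A_n$ and $D_n$, computer calculations with the cubic and quartic
forms for $E_6$ and $E_7$, and branching to $A_7$ and $D_7$ for $E_8$. The later
papers \cite{CL2,CL3,CL4} refer back to it. The constructions of \cite{FM,DH}
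use principal bundles and are set on del Pezzo surfaces. In \cite{FM},
triviality on $C_i$ is deduced from rigidity on the whole surface, which in turn
comes from the theory of regular bundles on an elliptic curve.

Our proof fixes $i$ and orders the weights by their height \emph{with the
coefficient of $C_i$ left out}. Every positive root except $C_i$ increases this
number. Hence $\db_\varphi$ is block triangular, and its diagonal blocks involve
only $\varphi_{C_i}$. On $C_i$ these blocks are symmetric powers of a single
extension
\[
0\rightarrow O_{\PP^1}(-1)\rightarrow W\rightarrow O_{\PP^1}(1)\rightarrow0.
\]
They all have degree zero, and this forces the whole bundle to be trivial on
$C_i$ exactly when $W$ is. Both directions of $(iii)$ follow at once. The
argument needs the representations of $sl(2)$, but no $(-1)$-curves, invariant
forms or principal bundles.

\begin{example}
For $\g=E_8$ and any $i$, the diagonal blocks of $\E_\varphi^{\g}|_{C_i}$ are one
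copy of $S^2W$, $56$ copies of $W$ and $133$ copies of $O_{\PP^1}$.
\end{example}

Several ingredients come from earlier work. The bundle $W$ is the $A_1$ example
of \cite{CL}. The closest precedent for our filtration is the treatment of $E_8$
in \cite[\S7]{CL}, which deletes one node of the Dynkin diagram and uses
$Ext^1_{\PP^1}(O,O)=0$; we delete all nodes but one. Passing to the $sl(2)$ of a
simple root is a standard device, which to our recollection also occurs for
torsors in \cite{DH}. What we add is the observation that this filtration and
Lemma \ref{degree} replace the entire case analysis. The easy parts $(i)$, $(ii)$
and $(iv)$ follow \cite{CL}, with Serre duality used as in \cite{CL2}. The
descent criterion is from \cite{FM}, and we include a proof.

Section 2 defines the bundles and their holomorphic structures. Section 3
matches $(-1)$-curves with weights, and is needed only for Theorem
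\ref{second}. Section 4 treats $A_1$ over $\PP^1$, and section 5 deduces both
theorems. The descent criterion is proved in the appendix.

Notations: $\db_0$ is the standard holomorphic structure on a sum of line
bundles $O(D)$, and each $O(D)$ is viewed as a sheaf of meromorphic functions.
We write $aut_0(\,\cdot\,,f)$ for the tracefree endomorphisms that annihilate a
form $f$.

\section{$ADE$ Lie algebra bundles}

\subsection{$ADE$ singularities}

We use the following standard facts \cite[Chapter III]{BPV}. The divisor
$C=\sum C_i$ is connected, and each $C_i$ is a smooth rational curve with
$C_i^2=-2$ and $K_Y\cdot C_i=0$. The group $\Lambda=\bigoplus\mathbb{Z}C_i$, with
the positive definite form $(x,y):=-x\cdot y$, is the root lattice of $\g$. The
singularity is normal and rational, so $\pi_*O_Y=O_X$ and
$p_g(X)=h^2(Y,O_Y)=h^0(Y,K_Y)$.

Fix a Chevalley basis $\{x_\alpha,h_i\}$ of $\g$. We regard a weight $\mu$ as a
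$\mathbb{Q}$-divisor in $\Lambda\otimes\mathbb{Q}$, so that
\begin{equation}
\mu(h_i)=-\mu\cdot C_i. \label{sign}
\end{equation}

A holomorphic vector bundle on $Y$ \emph{descends} if it is isomorphic to the
pullback of a holomorphic vector bundle on $X$.

\begin{lemma}
\label{descent}
$($\cite[\S3]{FM}; proved in the appendix$)$ A holomorphic vector bundle on $Y$
descends if and only if it is trivial on every $C_i$. Holomorphic bundle maps
between such bundles descend as well.
\end{lemma}

\subsection{Lie algebra bundles and representation bundles}

Let $\rho:\g\rightarrow End(V)$ be a nontrivial finite dimensional
representation, with weight spaces $V_\mu$. It is faithful because $\g$ is
simple. Let $M$ be a $\mathbb{Q}$-divisor on $Y$ such that $M\cdot C_i=0$ for
every $i$ and $M+\mu$ has integer coefficients for every weight $\mu$ of $V$. Put
\[
\V_0:=\bigoplus_\mu V_\mu\otimes O(M+\mu).
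\]
For Theorem \ref{main} one needs only $V=\g$ and $M=0$, in which case
$\V_0=\E_0^{\g}$.

The rule $\rho(x\otimes a)(v\otimes b):=\rho(x)v\otimes ab$ defines the bracket
of $\E_0^{\g}$ when $\rho=ad$, and an action of $\E_0^{\g}$ on $\V_0$ in general.
This is the bracket of \cite{CL}. Indeed, if $t_j$ is a local equation of $C_j$,
then the $h_i$ and the $x_\alpha\otimes\prod t_j^{-a_j}$, for
$\alpha=\sum a_jC_j$, form a local frame satisfying the Chevalley relations.

\begin{definition}
For $\varphi=(\varphi_\alpha)\in
\Omega^{0,1}(Y,\bigoplus_{\alpha\in\Phi^+}O(\alpha))\subset
\Omega^{0,1}(Y,\E_0^{\g})$, let $\db_\varphi:=\db_0+\rho(\varphi)$ on $\V_0$. If
$\db_\varphi^2=0$, this is a holomorphic structure, and $\V_\varphi$ denotes the
holomorphic bundle it defines.
\end{definition}

\begin{proposition}
\label{bracket}
For smooth sections $x$ of $\E_0^{\g}$ and $v$ of $\V_0$,
\[
\db_\varphi(\rho(x)v)=\rho(\db_\varphi x)v+\rho(x)\db_\varphi v.
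\]
In particular, $\db_\varphi$ is compatible with the bracket.
\end{proposition}

\begin{proof}
The identity holds for $\db_0$, and
$\rho(\varphi)\rho(x)=\rho([\varphi,x])+\rho(x)\rho(\varphi)$.
\end{proof}

We have $\db_\varphi^2=\rho(\db_0\varphi+\frac12[\varphi,\varphi])$. So,
whatever $V$ is, $\db_\varphi^2=0$ means that
\begin{equation}
\db_0\varphi_\alpha=-\frac12
\sum_{\substack{\beta,\gamma\in\Phi^+\\ \beta+\gamma=\alpha}}
[\varphi_\beta,\varphi_\gamma]\qquad\text{for all }\alpha\in\Phi^+. \label{MC}
\end{equation}

\begin{proposition}
\label{extend}
If $p_g(X)=0$, then any $\db_0$-closed forms $\varphi_{C_1},\dots,\varphi_{C_n}$
extend to a solution of $(\ref{MC})$.
\end{proposition}

\begin{proof}
A positive root $\alpha$ is an effective divisor, so Serre duality gives
\[
H^2(Y,O(\alpha))^*\cong H^0(Y,K_Y(-\alpha))\subset H^0(Y,K_Y)=0.
\]
On a surface every $(0,2)$-form is $\db_0$-closed. Hence every $(0,2)$-form with
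values in $O(\alpha)$ is $\db_0$-exact. For simple $\alpha$, equation (\ref{MC})
is the hypothesis. For the other $\alpha$, its right side involves only roots of
smaller height, so we can solve for $\varphi_\alpha$ by induction on the height.
\end{proof}

\begin{theorem}
\label{criterion}
Let $\varphi$ be any solution of $(\ref{MC})$, and fix $i$. Then
$\V_\varphi|_{C_i}$ is trivial if and only if $[\varphi_{C_i}|_{C_i}]\neq0$ in
$H^1(C_i,O_{C_i}(C_i))$.
\end{theorem}

The proof is in \S5, and does not use $p_g(X)=0$. That hypothesis ensures that
the condition can be met.

\begin{lemma}
\label{onto}
If $p_g(X)=0$, then $H^1(Y,O(C_i))\rightarrow H^1(C_i,O_{C_i}(C_i))\cong\CC$ is
onto.
\end{lemma}

\begin{proof}
By the sequence $0\rightarrow O_Y\rightarrow O_Y(C_i)\rightarrow
O_{C_i}(C_i)\rightarrow0$, the cokernel embeds in $H^2(Y,O_Y)=0$.
\end{proof}

\section{Minuscule representations and $(-1)$-curves}

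\subsection{Weights as $(-1)$-curves}

As in \cite{CL}, a \emph{$(-1)$-curve} in $Y$ is an effective divisor $l$ with
$l^2=l\cdot K_Y=-1$. Let $C_0\subset X$ be a curve whose strict transform
$\widetilde{C_0}$ is a $(-1)$-curve, with $\widetilde{C_0}\cdot C_i=\delta_{ik}$
for some $k$. Define $\omega\in\Lambda\otimes\mathbb{Q}$ by
$\omega\cdot C_i=\delta_{ik}$, and let $V$ be the irreducible representation with
lowest weight $\omega$. We assume that $C_0$ has \emph{minuscule multiplicity},
meaning that the weights of $V$ form one Weyl group orbit. They then all have
length $|\omega|$ and multiplicity one.

Let $I$ be the set of $(-1)$-curves $l$ with $\pi_*l=C_0$. Since
$K_Y\cdot C_i=0$,
\[
I=\Big\{\,l=\widetilde{C_0}+\sum a_iC_i\ \Big|\ a_i\in\mathbb{Z}_{\geq0},\
l^2=-1\Big\}.
\]
Put $M:=\widetilde{C_0}-\omega$, so that $M\cdot C_i=0$ for all $i$.

\begin{proposition}
\label{weights}
The map $\mu\mapsto M+\mu$ is a bijection from the weights of $V$ to $I$. Hence
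a basis of weight vectors identifies $\V_0$ with $\LL_0=\bigoplus_{l\in I}O(l)$.
\end{proposition}

\begin{proof}
For $\mu\in\omega+\Lambda$ we have
$(M+\mu)^2=M^2-|\mu|^2=-1+|\omega|^2-|\mu|^2$. Every weight has length
$|\omega|$ and lies in $\omega+\sum\mathbb{Z}_{\geq0}C_i$, so it gives an element
of $I$.

The converse is the familiar fact that minuscule weights are the only shortest
vectors in their coset. Given $M+\mu\in I$, write
$\mu=\nu+\alpha_1+\dots+\alpha_m$, with $\nu$ a weight of $V$, with
$\alpha_a\in\Phi$, and with $m$ minimal. If $(\alpha_a,\alpha_b)<0$, then
$\alpha_a+\alpha_b$ is a root or zero. If $(\nu,\alpha_a)<0$, then $\nu+\alpha_a$
is a weight \cite[\S\S9.4, 21.3]{H}. Minimality excludes both, so
$|\omega|^2=|\mu|^2\geq|\nu|^2+2m=|\omega|^2+2m$. Thus $m=0$ and $\mu$ is a
weight.
\end{proof}

\subsection{Standard representations}

The standard representations of $A_n$, $D_n$, $E_6$ and $E_7$ have dimensions
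$n+1$, $2n$, $27$ and $56$. Classically, each carries a nonzero symmetric
$r$-linear form $f_V$, with $r=0,2,3,4$ respectively, such that
\begin{equation}
\rho(\g)=aut_0(V,f_V). \label{classical}
\end{equation}
For $A_n$ the form is a constant and imposes no condition. For $E_6$ and $E_7$
see \cite{A}. Like \cite{CL}, we take this description of the Lie algebras as
known. It is used only for Theorem \ref{second}$(iii)$, and no formula for $f_V$
is needed.

\section{$A_1$ case}

In this section all bundles are on $\PP^1$. Fix
$\psi\in\Omega^{0,1}(\PP^1,O(-2))$. For $m\geq0$, let $W_m$ be the smooth bundle
$\bigoplus_{j=0}^mO(m-2j)$ with the holomorphic structure
\[
(s_0,s_1,\dots,s_m)\longmapsto
(\db_0s_0,\ \db_0s_1+\psi s_0,\ \dots,\ \db_0s_m+\psi s_{m-1}).
\]
Each $W_m$ has degree zero, and $W_0=O$.

\begin{lemma}
\label{A1}
For $m\geq1$, the bundle $W_m$ is trivial if and only if $[\psi]\neq0$.
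\end{lemma}

\begin{proof}
The bundle $W_1$ is the extension of $O(1)$ by $O(-1)$ with class
$[\psi]\in H^1(O(-2))\cong\CC$. Every nonzero class is a multiple of the class of
the Euler sequence $0\rightarrow O(-1)\rightarrow O^{\oplus2}\rightarrow
O(1)\rightarrow0$. So $W_1\cong O^{\oplus2}$ if $[\psi]\neq0$, and
$W_1\cong O(1)\oplus O(-1)$ otherwise.

By the Leibniz rule, $S^mW_1$ has the same description as $W_m$, with
$(m-j)\psi s_j$ in place of $\psi s_j$. The rescaling $s_j\mapsto(m-j)!\,s_j$ is
therefore an isomorphism $S^mW_1\cong W_m$. Hence $W_m$ is trivial if
$[\psi]\neq0$, and has $O(m)$ as a direct summand otherwise.
\end{proof}

\begin{lemma}
\label{degree}
Let $0\rightarrow E'\rightarrow E\rightarrow E''\rightarrow0$ be an exact
sequence of holomorphic vector bundles of degree zero. Then $E$ is trivial if
and only if $E'$ and $E''$ are.
\end{lemma}

\begin{proof}
If $E'$ and $E''$ are trivial, the sequence splits because $H^1(\PP^1,O)=0$.
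Suppose that $E$ is trivial. Then $E''$ is globally generated, so it has sections
forming a basis at one point. Their determinant is a nonzero section of a line
bundle of degree zero, and so vanishes nowhere. Thus $E''$ is trivial. The map
$E\rightarrow E''$ is now a constant matrix, so its kernel $E'$ is trivial.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{criterion}]
For $\mu=\sum a_jC_j\in\Lambda\otimes\mathbb{Q}$, put
$d(\mu):=\sum_{j\neq i}a_j$. Then
\begin{equation}
d(C_i)=0,\qquad d(\alpha)>0\quad\text{for }\alpha\in\Phi^+\setminus\{C_i\}.
\label{d}
\end{equation}

Let $e=\rho(x_{C_i})$. The sum of the $V_\mu$ over a coset of $\mathbb{Z}C_i$ is
a module over $\langle x_{C_i},h_i,x_{-C_i}\rangle\cong sl(2)$, and these
$V_\mu$ are its $h_i$-eigenspaces. Split each such module into irreducible ones
\cite[\S\S6.3, 7.2]{H}. This gives $V=U_1\oplus\dots\oplus U_N$, where $U_a$ has
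a basis
\[
v_a,\ ev_a,\ \dots,\ e^{m_a}v_a\qquad(e^{m_a+1}v_a=0),
\]
and $v_a$ has a weight $\mu_a$ with $\mu_a(h_i)=-m_a$. All weights of $U_a$ have
the same value of $d$. Number the summands so that
$d(\mu_1)\geq\dots\geq d(\mu_N)$. By (\ref{d}),
\begin{equation}
eU_a\subset U_a,\qquad
\rho(x_\alpha)U_a\subset U_1\oplus\dots\oplus U_{a-1}
\quad\text{for }\alpha\in\Phi^+\setminus\{C_i\}. \label{triangular}
\end{equation}

Let $F_a\subset\V_0$ be the subbundle corresponding to
$U_1\oplus\dots\oplus U_a$. By (\ref{triangular}), $\db_\varphi$ preserves $F_a$,
so $0=F_0\subset F_1\subset\dots\subset F_N=\V_\varphi$ is a filtration by
holomorphic subbundles. Also by (\ref{triangular}), the structure induced on
\[
F_a/F_{a-1}=\bigoplus_{j=0}^{m_a}e^jv_a\otimes O(M+\mu_a+jC_i)
\]
is $\db_0+\rho(\varphi_{C_i})$. Its second term maps each summand to the next by
multiplication with $\varphi_{C_i}$.

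Now restrict to $C_i\cong\PP^1$. There $O(C_i)$ has degree $-2$, and
$O(M+\mu_a)$ has degree $m_a$ by (\ref{sign}). Therefore
\[
(F_a/F_{a-1})|_{C_i}\cong W_{m_a},\qquad\text{with }\psi=\varphi_{C_i}|_{C_i}.
\]
These quotients have degree zero. By Lemma \ref{degree} and induction on $a$, the
bundle $\V_\varphi|_{C_i}$ is trivial if and only if every $W_{m_a}$ is. Since
$\rho$ is faithful, $e\neq0$, so some $m_a\geq1$. By Lemma \ref{A1}, all the
$W_{m_a}$ are trivial if and only if $[\psi]\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $V=\g$ and $M=0$. Parts $(i)$ to $(iv)$ are, in order, Proposition
\ref{extend}, Proposition \ref{bracket}, Theorem \ref{criterion} and Lemma
\ref{onto}. Part $(v)$ follows from $(ii)$, $(iii)$ and Lemma \ref{descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Take $V$ and $M$ as in \S3.1, so that $\LL_0=\V_0$ by Proposition \ref{weights}.
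Part $(i)$ follows from (\ref{MC}) and Proposition \ref{bracket}, and part $(ii)$
is Theorem \ref{criterion}.

For $(iii)$, invariance under the $h_i$ shows that $f_V$ vanishes on
$V_{\mu_1}\otimes\dots\otimes V_{\mu_r}$ unless $\sum\mu_j=0$. In that case
$\sum(M+\mu_j)=rM$. Since $f_V\neq0$, it follows that $D:=rM$ has integer
coefficients, and
\[
f(v_1\otimes b_1,\dots,v_r\otimes b_r):=f_V(v_1,\dots,v_r)\,b_1\cdots b_r
\]
defines a symmetric form on $\LL_0$ with values in $O(D)$. Both $\db_0$ and
$\rho(\varphi)$ annihilate $f$, so it is holomorphic on $\LL_\varphi$. The map
$\rho:\E_\varphi^{\g}\rightarrow aut_0(\LL_\varphi,f)$ is holomorphic by
Proposition \ref{bracket}. In the frames given by local equations of the
divisors, $\rho$ and $f$ are the original $\rho$ and $f_V$. So this map is an
isomorphism on every fiber by (\ref{classical}).
\end{proof}

\begin{remark}
Choose $s\geq1$ with $s\omega\in\Lambda$. Then $S^s\LL_\varphi\otimes O(-sM)$ is
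the bundle of \S2.2 for the representation $S^sV$ and the zero divisor. It
therefore does not involve $C_0$, and it descends whenever $\E_\varphi^{\g}$
does. This recovers the last theorem of \cite[\S3.5]{CL}.
\end{remark}

\section{Appendix}

We prove Lemma \ref{descent} along the lines indicated in \cite{FM}. The tool is
Grauert's comparison theorem, the analytic theorem on formal functions
\cite[Chapter III]{BS}. For a holomorphic vector bundle $E$ on $Y$, it says that
the $\mathfrak{m}_p$-adic completion of the finite $O_{X,p}$-module
$(\pi_*E)_p$ is $\varprojlim_mH^0(mC,E|_{mC})$.

These spaces are finite dimensional. So for large $m$, the image of
$H^0(E|_{mC})$ in $H^0(E|_C)$ equals the image of the limit. This is also the
image of $(\pi_*E)_p$, because $\mathfrak{m}_p$ annihilates $H^0(E|_C)$. In other
words:
\begin{quote}
$(\ast)$ For large $m$, a section of $E|_C$ that extends to $mC$ extends to a
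neighborhood of $C$.
\end{quote}

\begin{proof}[Proof of Lemma \ref{descent}]
A pullback from $X$ is trivial on $C$. Conversely, suppose that $E$ is trivial on
every $C_i$. Let $Z\in\Lambda$ be nonzero and effective. As $Z^2<0$, some
component $C_j$ of $Z$ has $Z\cdot C_j<0$. Put $Z'=Z-C_j$, and consider
\[
0\rightarrow E(-Z')|_{C_j}\rightarrow E|_Z\rightarrow E|_{Z'}\rightarrow0.
\]
The first term is a sum of line bundles on $\PP^1$ of degree
$-Z\cdot C_j-2\geq-1$, so its $H^1$ vanishes. Hence every section of $E$ over
$Z'$ extends to $Z$.

Take $m$ as in $(\ast)$. Starting from $Z=mC$, remove curves in this way until a
single reduced component remains. A frame of $E$ on that component then extends
to sections over $mC$. On each $C_i$ the determinant of these sections vanishes
everywhere or nowhere, because $E|_{C_i}$ is trivial. Since $C$ is connected,
they form a frame on all of $C$. By $(\ast)$ and the properness of $\pi$, this
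frame extends to a frame on $\pi^{-1}(U)$, for some neighborhood $U$ of $p$. Use
it to glue the trivial bundle on $U$ to $E|_{Y\setminus C}$. The result is a
bundle on $X$ whose pullback is $E$.

In such frames, a map between two bundles that descend is a matrix of
holomorphic functions on $\pi^{-1}(U)$. These functions come from $U$, since
$\pi_*O_Y=O_X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. F. Adams, \emph{Lectures on Exceptional Lie Groups}, University
of Chicago Press, 1996.

\bibitem{BS} C. B\u{a}nic\u{a} and O. St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic
Methods in the Global Theory of Complex Spaces}, Wiley, 1976.

\bibitem{BPV} W. Barth, C. Peters and A. Van de Ven, \emph{Compact Complex
Surfaces}, Springer, 1984.

\bibitem{CL} Y. Chen and N. C. Leung, \emph{$ADE$ bundles over surfaces with
$ADE$ singularities}, Int. Math. Res. Not. (2014); arXiv:1209.4979. Numbers refer
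to the arXiv text.

\bibitem{CL2} Y. Chen and N. C. Leung, \emph{Affine $ADE$ bundles over complex
surfaces with $p_g=0$}, arXiv:1303.5578.

\bibitem{CL3} Y. Chen and N. C. Leung, \emph{$ADE$ bundles over $ADE$ singular
surfaces and flag varieties of $ADE$ type}, arXiv:1811.02777.

\bibitem{CL4} Y. Chen and N. C. Leung, \emph{ADE bundles over surfaces}, SIGMA
\textbf{18} (2022), 087; arXiv:2210.08771.

\bibitem{DH} U. Derenthal and N. Hoffmann, \emph{Degeneration of torsors over
families of del Pezzo surfaces}, arXiv:1601.00685.

\bibitem{FM} R. Friedman and J. W. Morgan, \emph{Exceptional groups and del
Pezzo surfaces}, Contemp. Math. \textbf{312} (2002); arXiv:math/0009155.

\bibitem{H} J. E. Humphreys, \emph{Introduction to Lie Algebras and
Representation Theory}, Springer, 1972.

\end{thebibliography}

\end{document}
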